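\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hf}{\tfrac12}
\newcommand{\ep}{\epsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

\begin{center}
${}$
\vspace{3cm}

{\Large\textbf{Ashtekar's variables without inverse triad}}

\vspace{3cm}

{\large\textbf{Abstract}}
\end{center}
The $3+1$ split of the self-dual Einstein-Cartan action has a well-posed
Cauchy problem for real triads of arbitrary, varying rank. Real data stay
real, and no estimate involves the inverse triad. If the torsion equation is
replaced by the polynomial reality conditions, the problem is ill-posed.

\vspace{2cm}

\newpage

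Ashtekar's equations \cite{Ash} are polynomial and keep their meaning where the
triad degenerates. Sch\"ucker \cite{Sch} derived them without spinors from the
Einstein-Cartan action, admitted degenerate triads, and stated without proof
that real data evolve into real data. Our aim is to prove this for triads of any
rank, together with existence, uniqueness and continuous dependence.

For invertible triads these facts are classical \cite{CB}. The known symmetric
hyperbolic forms of Ashtekar's equations \cite{ILR,YS} divide by the determinant
of the triad. Degenerate data have been treated locally on regions of constant
rank \cite{Jac,LW1,LW2} and through examples \cite{Var,BJ}, and Immirzi
\cite{Imm} observed that the usual proof of reality breaks down for them.
Bengtsson and Jacobson \cite{BJ} asked whether the degenerate theory has a
well-posed initial value problem, and we know of no answer since. The answer
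depends on the reality condition. It is yes for the condition supplied by the
Einstein-Cartan theory and no for the polynomial one.

\medskip
Let $\Sigma$ be a closed 3-manifold and $M=\Rr\times\Sigma$. All fields are
smooth. The indices $j,k,l,m,p$ take the values $1,2,3$ and refer to an oriented
Euclidean vector bundle of rank three over $\Sigma$. This bundle is arbitrary
and need not admit spinors. The indices $a,b,c,d,e$ run from 0 to 3. Repeated
indices are summed whatever their position, and
$(u\times u')^j:=\ep_{jkl}u^ku'^l$.

The variables of \cite{Sch} are a lapse density $N>0$, a real shift $n$, three
vector densities $\pi_j$ tangent to the slices, and a Lorentz connection
$\omega$, which we trade for
\begin{equation}
A^j:=\hf\ep_{jkl}\,\omega^{kl}+i\,\omega^{0j},\qquad F:=dA+\hf A\times A.
\end{equation}
Introduce four vector fields and a measure,
\begin{equation}
V_0:=\partial_t+n^\mu\partial_\mu,\qquad V_j:=N\pi_j^\mu\partial_\mu,\qquad
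\rho:=N^{-1}dt\,d^3x.
\end{equation}
Divergences are taken with respect to $\rho$. The function $h:=\dv V_0$ is known
once $N$ and $n$ are given. Up to a constant factor and a surface term, the
self-dual action \cite{Sam,JS} in the form (36) of \cite{Sch} is
\begin{equation}
S=\int_M\rho\,\Bigl(F^j(V_0,V_j)+\tfrac i2\ep_{jkl}F^j(V_k,V_l)\Bigr),
\label{S}
\end{equation}
and the Einstein-Hilbert action is proportional to $\im S$. Since $S$ is
invariant under $SO(3,\Cc)$ gauge transformations, we also admit complex
$\pi_j$. A solution is called \underline{real} if $\pi$ is real.

Put $w_a:=A(V_a)$ and $\tr w:=w^k_k$. Varying $A$ gives
\begin{gather}
\dv V_j+\ep_{jkl}w^k_l=0,\label{gauss}\\
[V_0,V_j]+hV_j+\ep_{jkl}w_0^kV_l
+i\bigl(\hf\ep_{jkl}[V_k,V_l]+w^j_kV_k-(\tr w)V_j\bigr)=0,\label{evV}
\end{gather}
where the first equation has been used to simplify the second. Varying $\pi$,
$n$ and $N$ gives, on vectors tangent to the slices,
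\begin{gather}
F^j(V_0,\cdot\,)=i\ep_{jkl}F^l(V_k,\cdot\,),\label{evA}\\
F^j(V_j,\cdot\,)=0,\qquad \ep_{jkl}F^j(V_k,V_l)=0.\label{con}
\end{gather}
Define the matrices $E^j_m:=F^j(V_0,V_m)$ and
$B^j_m:=\hf\ep_{mkl}F^j(V_k,V_l)$. For any matrix write
$B^\flat_p:=\ep_{pjm}B^j_m$, so that $B^j_m-B^m_j=\ep_{jmp}B^\flat_p$.
Evaluating (\ref{evA}) and (\ref{con}) on the $V_m$ we find
\begin{equation}
\tr B=0,\qquad B^\flat=0,\qquad E=iB.\label{EB}
\end{equation}
Hence (\ref{evA}) and the first equation (\ref{con}) also hold on $V_0$. Note
that for degenerate $\pi$ they say more than (\ref{EB}).

\medskip
A time-dependent diffeomorphism of $\Sigma$ turns $V_0$ into $\partial_t$, and a
time-dependent rotation removes $\re w_0$. Both are found from ordinary
differential equations. We therefore take $V_0=\partial_t$ and write
\begin{equation}
w_0=i\alpha,\qquad w^j_k=\Gamma^j_k+iK^j_k,\qquad \tau:=\tr K+h,
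\label{split}
\end{equation}
with real $\alpha,\Gamma,K$. For real $\pi$, the imaginary part of
(\ref{gauss}) says that $K$ is symmetric, and (\ref{evV}) splits into
\begin{align}
[V_0,V_j]&=\kappa_{jk}V_k,& \kappa_{jk}&:=K^j_k-\tau\delta_{jk},\label{kap}\\
\hf\ep_{jkl}[V_k,V_l]&=\lambda_{jk}V_k,&
\lambda_{jk}&:=(\tr\Gamma)\delta_{jk}-\Gamma^j_k+\ep_{jkl}\alpha^l.\label{lam}
\end{align}
Equation (\ref{lam}) is the torsion equation (21) of \cite{Sch}. It contains no
time derivative. We call fields $(\pi,A,\alpha)$ on $\Sigma$
\underline{real data} if $\pi$ and $\alpha$ are real and (\ref{gauss}),
(\ref{con}) and (\ref{lam}) hold. Every real solution starts from such data.
The choice of lapse is immaterial here, since $N\to gN$ is compensated by
$\alpha^j\to g\alpha^j-V_jg$.

Where $\pi$ is invertible, real data are the usual vacuum data. There
$\Omega:=N|\det\pi|^{1/2}$ is the ordinary lapse, $\re A$ is the Riemannian
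connection of the frame $V_j/\Omega$, and on a real solution
$\alpha^j=-V_j\log\Omega$ and $\tau=-V_0\log\Omega$. By (\ref{kap}) it follows
that
\begin{equation}
V_0\alpha^j=V_j\tau+\kappa_{jk}\alpha^k.\label{gauge}
\end{equation}
For degenerate $\pi$ we keep (\ref{gauge}) as a gauge condition. Our main
result is the following.

\begin{quote}
Let $N>0$ and $n$ be given on $M$, and let $(\pi,A,\alpha)$ be real data on
$\Sigma$, with no assumption on the rank of $\pi$.

(i) For some $T>0$ there is exactly one real solution of
(\ref{gauss})--(\ref{con}) on $|t|\le T$ that takes these data and satisfies
$\re w_0=0$ and (\ref{gauge}). The time $T$ can be chosen to depend only on
$N$, $n$ and a bound for the Sobolev norms $H^3$ of $\pi,A,\alpha$. The solution
depends continuously on the data in $C^\infty$.

(ii) Every solution, real or complex, with the same $N$, $n$ and the same
initial $\pi$, $A$ is an $SO(3,\Cc)$ gauge transform of this real solution on
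their common time interval. More precisely, let $f$ be a function with
\begin{equation}
V_0f\ge\Bigl(\sum\nolimits_j(V_jf)^2\Bigr)^{1/2}\quad\hbox{on}\quad
D:=\{0\le t\le T',\ f\le0\},\label{cone}
\end{equation}
where $T'\le T$ and $V_j$ belongs to the real solution. If the other solution is
defined near $D$ and the data agree on $D\cap\{t=0\}$, the two are gauge
equivalent on $D\cap\{f<0\}$.

(iii) The span of the $\pi_j$ is carried into itself by the flow of $V_0$. In
particular the rank of $\pi$ is constant along each line of this flow.
\end{quote}

\noindent
So a real solution exists if and only if the data are real. Condition
(\ref{cone}) says that signals stay inside the partly collapsed light cones
described by Matschull \cite{Mat}.

\medskip
We use two facts about symmetric hyperbolic systems. The first is standard
\cite{Kato,Tay}. On the 3-torus, a quasilinear symmetric hyperbolic system with
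smooth coefficients has a unique smooth solution for smooth data, during a time
bounded below in terms of their $H^3$ norm, and the solution depends continuously
on the data in $C^\infty$. For a linear system the solution exists as long as the
coefficients do, and it depends continuously on them as well.

The second is \underline{local uniqueness}. Suppose that
\begin{equation}
V_0U+M^jV_jU=LU,\label{lin}
\end{equation}
with real $V_j$, a smooth matrix $L$, and constant Hermitian matrices $M^j$
such that $\|\xi_jM^j\|\le c_0|\xi|$. Let (\ref{cone}) hold with a factor $c_0$ on
its right-hand side. Let $I(t)$ be the integral of $f^2|U|^2$ over the slice of
$D$ at time $t$. A partial integration gives
\begin{equation}
\dot I\le\int2f\,\bigl(V_0f\,|U|^2+\langle U,(V_jf)M^jU\rangle\bigr)
+{\rm const}\cdot I\le{\rm const}\cdot I.
\end{equation}
Thus $U$ vanishes on $D\cap\{f<0\}$ if it does so initially. The same holds for
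negative times. Nothing here requires the $V_j$ to be independent.

\medskip
The construction has two stages. We first solve for the $V_j$ and the
components $w_a$, treated as independent unknowns. This stage is close to the
frame formulations of van Putten and Eardley \cite{PE}, of Buchman and Bardeen
\cite{BB}, and of Reiterer and Trubowitz \cite{RT}, whose unknowns also include a
connection for rescalings of the frame. The constraints are propagated by
differential identities, as in Friedrich's method \cite{Fri}. For a degenerate
triad the $w_a$ do not determine $A$, so a second stage is needed to recover $A$
and the rest of its equations.

Until further notice we work in one coordinate ball, over which the bundle is
trivialized. We cut off the initial values and $h$ near its boundary and regard
them as given on a torus. All claims that a quantity vanishes refer to a truncated
cone over a smaller ball, on which nothing has been cut off. The cone is chosen so
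that local uniqueness applies, and its slope depends only on a bound for the
$V_j$.

Let the unknowns be real vector fields $V_j$ tangent to the slices, a real matrix
$\Gamma$, a real \underline{symmetric} matrix $K$, and a real $\alpha$. Define
$w_a,\tau,\kappa,\lambda$ by the formulas in (\ref{split})--(\ref{lam}). There is no
coframe, so we introduce four anticommuting symbols $\theta^a$ in its place and
put
\begin{gather}
s_m:=\hf\ep_{mkl}\theta^k\theta^l,\qquad v:=\theta^1\theta^2\theta^3,\qquad
\varphi=\varphi_a\theta^a:=\tau\theta^0+\alpha^j\theta^j,\nonumber\\
w^j:=w^j_a\theta^a=:\gamma^j+i\beta^j,
\end{gather}
with $\gamma,\beta$ real. On the algebra generated by the $\theta^a$ and the
functions $g$, define an odd derivation $\delta$ by
\begin{equation}
\delta g=(V_ag)\theta^a,\quad
\delta\theta^0=\varphi\theta^0+\beta^j\theta^j,\quad
\delta\theta^j=\varphi\theta^j+\beta^j\theta^0-\ep_{jkl}\gamma^k\theta^l.
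\label{delta}
\end{equation}
Expanding, and using the symmetry of $K$, one finds
$\delta\theta^c=-\hf C^c_{ab}\theta^a\theta^b$ with
\begin{equation}
C^0_{ab}=0,\qquad C^k_{0j}=\kappa_{jk},\qquad C^m_{kl}=\ep_{klj}\lambda_{jm}.
\end{equation}
Equations (\ref{kap}) and (\ref{lam}) thus read $[V_a,V_b]=C^c_{ab}V_c$. We do
not yet know that they hold, nor that $\delta^2=0$.

During the first stage we define $E$ and $B$, and two further quantities $P$ and
$W$, by
\begin{equation}
R:=\delta w+\hf w\times w=:E_m\theta^0\theta^m+B_ms_m,\qquad
\delta\varphi=:P_j\theta^0\theta^j+W_js_j.
\end{equation}
The components of $R$ are
\begin{equation}
R_{ab}=V_aw_b-V_bw_a-C^c_{ab}w_c+w_a\times w_b.
\end{equation}
They equal $F(V_a,V_b)$ whenever $w_a=A(V_a)$ and the bracket relations hold.
Equation (\ref{gauge}) reads $P=0$.

Our \underline{reduced system} consists of (\ref{kap}) and
\begin{equation}
\re(E-iB)=0,\qquad \bigl(\im(E-iB)\bigr)_{\rm sym}=0,\qquad P+\im B^\flat=0,
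\label{red}
\end{equation}
where sym denotes the symmetric part. Let dots stand for polynomials in the
undifferentiated unknowns, with coefficients built from $h$ and its derivatives.
Then $B^\flat_j=V_j\tr w-V_kw^k_j+\ldots$, so the derivative of $\tr K$ cancels in
the last equation, and the system has the form
\begin{align}
V_0V_j^\mu&=\ldots,&
V_0K^j_m-\bigl(V_m\alpha^j+\ep_{mkl}V_k\Gamma^j_l\bigr)_{\rm sym}&=\ldots,
\nonumber\\
V_0\Gamma^j_m+\ep_{mkl}V_kK^j_l&=\ldots,&
V_0\alpha^j-V_kK^k_j&=\ldots.
\end{align}
Replace each spatial derivative $V_k$ by a number $\xi_k$ and take the Euclidean
product with a second set of unknowns. The result,
\begin{equation}
\ep_{mkl}\xi_k\bigl(\Gamma'^j_mK^j_l+\Gamma^j_mK'^j_l\bigr)
-\xi_m\bigl(K'^j_m\alpha^j+K^j_m\alpha'^j\bigr),
\end{equation}
is symmetric. The reduced system is therefore polynomial and symmetric
hyperbolic for $V_j$ of any rank. We solve it with the initial values supplied by
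the data.

\medskip
Next we show that the \underline{constraints propagate}. The quantities to be
controlled are $\tr B$, $B^\flat$ and
\begin{gather}
Z_j:=\hf\ep_{jkl}[V_k,V_l]-\lambda_{jk}V_k,\qquad
G_j:=\dv V_j+\ep_{jkl}\Gamma^k_l,\nonumber\\
Y:=\bigl(\im(E-iB)\bigr)^\flat=\im E^\flat-\re B^\flat.
\end{gather}
At $t=0$ we have $Z=0$ and $G=0$ by hypothesis. Consequently $B$ is initially the
matrix formed from $F$, and (\ref{con}) gives $\tr B=0$ and $B^\flat=0$ there. The
initial value of $Y$ will be found below.

By (\ref{kap}), $\delta^2g=(Z_pg)s_p$ for every function $g$. Applying $\delta$ to
the last two equations (\ref{delta}), as one does with Cartan's structure
equations, gives
\begin{equation}
\delta^2\theta^0=\delta\varphi\,\theta^0+\im R^j\theta^j,\qquad
\delta^2\theta^j=\delta\varphi\,\theta^j+\im R^j\theta^0-\ep_{jkl}\re R^k\theta^l.
\end{equation}
Since $\delta\theta^0=0$, the first of these yields the identities
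\begin{equation}
\im\tr B=0,\qquad W=\im E^\flat.\label{id}
\end{equation}
The second reads
\begin{equation}
\delta^2\theta^j=\bigl(\ep_{jpk}P_k+\im B^j_p+\re E^p_j-\delta_{jp}\re\tr E\bigr)
\theta^0s_p+\bigl(W_j-\re B^\flat_j\bigr)v.
\end{equation}
By (\ref{red}) we have $\re E=-\im B$. With (\ref{id}) the first bracket becomes
$\ep_{jpk}(P_k+\im B^\flat_k)$, which vanishes by (\ref{red}). We are left with
\begin{equation}
\delta^2\theta^j=Y_jv,\qquad Y=W-\re B^\flat.\label{Y}
\end{equation}

One more identity is needed. Consider
$\Lambda:=(\dv V_a+C^b_{ab})\theta^a$, which for $\delta^2=0$ is the modular form of
Evens, Lu and Weinstein \cite{ELW}. The components of $-\delta^2\theta^d$ are the
cyclic sums of $V_aC^d_{bc}+C^e_{bc}C^d_{ae}$ over $a,b,c$. Therefore
\begin{align}
-(\delta^2\theta^c)_{abc}&=V_aC^c_{bc}-V_bC^c_{ac}-C^e_{ab}C^c_{ec}+V_cC^c_{ab},
\nonumber\\
\dv\bigl([V_a,V_b]-C^c_{ab}V_c\bigr)&=V_a\dv V_b-V_b\dv V_a-C^c_{ab}\dv V_c
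-V_cC^c_{ab}.
\end{align}
The sum of the right-hand sides is $(\delta\Lambda)_{ab}$. On the other hand
$C^b_{0b}=\tr K-3\tau$ and $C^b_{jb}=\ep_{jkl}\Gamma^k_l-2\alpha^j$, so that
$\Lambda+2\varphi=G_j\theta^j$. Together with (\ref{kap}) and (\ref{Y}) this gives
\begin{equation}
\delta(G_j\theta^j)=2P_j\theta^0\theta^j+(\dv Z_p+2W_p-Y_p)s_p.\label{mod}
\end{equation}
The coefficient of $s_p$ on the left involves only derivatives along the slices,
and so does $\dv Z_p$. Hence $Y=2W$ at $t=0$. But (\ref{Y}) gives $Y=W$ there, so
$Y$ vanishes initially.

The constraints can now be taken in turn. The derivation $\delta^2$ is even and
commutes with $\delta$. Applied to a function, this says
\begin{equation}
(V_aZ_pg)\theta^as_p+(Z_pg)\,\delta s_p=(Z_pV_ag)s_p\theta^a+(V_jg)Y_jv.
\end{equation}
The coefficient of $\theta^0s_p$ shows that $[V_0,Z_p]$ is a linear combination of
$Z_1,Z_2,Z_3$. This is a homogeneous linear ordinary differential equation, so
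$Z=0$. Now $\delta^2$ annihilates functions, and its commutation with $\delta$ on
$\theta^j$ reads
\begin{equation}
(V_0Y_j)\theta^0v+Y_j\,\delta v=-C^j_{kb}\,Y_k\,v\,\theta^b.
\end{equation}
This is an equation of the same kind, so $Y=0$. Thus $\delta^2=0$, which means that
$V_a$ and $C^c_{ab}$ define a Lie algebroid. Moreover $E=iB$.

It follows that $R^j=B^j_m\Theta_m$ with $\Theta_m:=s_m+i\theta^0\theta^m$. From
(\ref{delta}),
\begin{align}
\delta s_m&=2\varphi s_m-\ep_{mkl}\gamma^ks_l+\ep_{mkl}\beta^k\theta^0\theta^l,
\nonumber\\
\delta(\theta^0\theta^m)&=2\varphi\theta^0\theta^m-\ep_{mkl}\gamma^k\theta^0\theta^l
-\ep_{mkl}\beta^ks_l,
\end{align}
that is, $\delta\Theta=2\varphi\Theta-w\times\Theta$. Let $\nabla_a$ be
$V_a+2\varphi_a$ plus the action of $w_a\times$ on each internal index. Because
$\delta^2=0$ we have the Bianchi identity $\delta R+w\times R=0$. It takes the form
$(\nabla_aB^j_m)\theta^a\Theta_m=0$, or
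\begin{equation}
\nabla_mB^j_m=0,\qquad \nabla_0B^j_p=i\ep_{pkm}\nabla_kB^j_m.
\end{equation}
The first equation implies $\nabla_jB^j_l=-\ep_{ljp}\nabla_jB^\flat_p$. The trace and
the antisymmetric part of the second then become
\begin{equation}
\nabla_0\tr B=-i\nabla_kB^\flat_k,\qquad
\nabla_0B^\flat_l=i\nabla_l\tr B+i\ep_{lkp}\nabla_kB^\flat_p.
\end{equation}
This system has the form (\ref{lin}), so $\tr B=0$ and $B^\flat=0$. Then
(\ref{red}) gives $P=0$. Finally the coefficient of $\theta^0\theta^j$ in (\ref{mod})
is $V_0G_j-\kappa_{jk}G_k=0$, so $G=0$. We have established (\ref{EB})--(\ref{gauge})
and, since $K$ is symmetric, (\ref{gauss}) and (\ref{evV}).

\medskip
The second stage \underline{recovers the connection}. With $V_a$ and $w_a$ now
known, define for any $\Cc^3$-valued 1-form $A$ on $M$
\begin{equation}
{\cal F}_a:={\cal L}_{V_a}A-dw_a+w_a\times A,
\end{equation}
where ${\cal L}$ is the Lie derivative. This equals $F(V_a,\cdot\,)$ if
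$A(V_a)=w_a$. The equation
\begin{equation}
{\cal F}^j_0=i\ep_{jkl}{\cal F}^l_k\label{linA}
\end{equation}
is linear in $A$. On each of the four coordinate components its principal part is
$V_0A^j-i\ep_{jkl}V_kA^l$, so it is symmetric hyperbolic. We solve it on the whole
time interval, starting from the given connection on $\Sigma$ and from
$A(V_0)=i\alpha$.

Put $y_b:=A(V_b)-w_b$. The bracket relations give
\begin{equation}
{\cal F}_a(V_b)=R_{ab}+V_ay_b-C^c_{ab}y_c+w_a\times y_b,
\end{equation}
and (\ref{EB}) gives $R^j_{0b}=i\ep_{jkl}R^l_{kb}$. Evaluated on $V_b$, equation
(\ref{linA}) is therefore a system (\ref{lin}) for $y$. As $y$ vanishes initially,
$y=0$. Hence $w_a=A(V_a)$ and $R_{ab}=F(V_a,V_b)$, and (\ref{evA}) holds on all
vectors.

Only the 1-form ${\cal H}:=F^j(V_j,\cdot\,)$ remains. Regard (\ref{S}) as a
functional of $A$, $\rho$ and four arbitrary vector fields $V_a$. It does not change
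when all of them are dragged along a vector field $\zeta$ supported inside the cone.
The variation of $A$ does not contribute, by (\ref{gauss}) and (\ref{evV}). That of
the $V_j$ does not, by (\ref{evA}). That of $\rho$ does not, because the integrand
$\tr E+i\tr B$ vanishes. The variation of $V_0$ leaves
\begin{equation}
0=\int\rho\;{\cal H}([\zeta,V_0])=\int\rho\;({\cal L}_{V_0}{\cal H}+h{\cal H})(\zeta).
\end{equation}
So ${\cal L}_{V_0}{\cal H}=-h{\cal H}$. Initially ${\cal H}$ vanishes on vectors
tangent to $\Sigma$ by hypothesis, and ${\cal H}(V_0)=-\tr E=0$. Thus ${\cal H}=0$,
and all field equations hold in the cone.

Conversely, any real solution with $\re w_0=0$ and (\ref{gauge}) satisfies the
reduced system and (\ref{linA}), in every chart and trivialization. Take two such
solutions with the same data. The difference of their reduced unknowns obeys a
system (\ref{lin}) and vanishes, and then the same is true of the difference of their
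connections. The solutions built over finitely many balls covering $\Sigma$
therefore agree on overlaps for small $|t|$ and define one solution. The bound on $T$
and the continuous dependence are inherited from the reduced system and from
(\ref{linA}), since $H^3$ is an algebra. This proves (i). Statement (iii) follows
from (\ref{kap}), which gives $V_j(t)=g_{jk}(t)V_k(0)$ with an invertible matrix
$g$ at each point of $\Sigma$.

\medskip
We turn to \underline{uniqueness among complex solutions}. Let $(V,A)$ be the real
solution and $(V',A')$ the other one. A gauge transformation, equal to the identity
at $t=0$ and found by integration along $V_0$, arranges $A'(V_0)=w_0$. Let $w'_j$,
$E'$ and $B'$ be formed from the primed fields, and let $\Delta$ denote primed minus
unprimed. With $\kappa$ and $\lambda$ taken from the real solution, put
\begin{equation}
X_j:=[V_0,V'_j]-\kappa_{jk}V'_k,\qquad
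Z'_j:=\hf\ep_{jkl}[V'_k,V'_l]-\lambda_{jk}V'_k,
\end{equation}
and $U:=(\Delta V,X,\Delta w,\Delta B)$. We write $\approx$ for equality up to terms
linear in the undifferentiated components of $U$, with smooth coefficients that may
depend on both solutions. In particular the derivative $V'_k$ of a smooth quantity
may be replaced by its derivative $V_k$.

Equation (\ref{evV}) for the primed fields is
\begin{equation}
X_j+iZ'_j+i\bigl(\Delta w^j_kV'_k-(\tr\Delta w)V'_j\bigr)=0.\label{XZ}
\end{equation}
Hence $Z'\approx0$. At $t=0$ the quantities $\Delta V$, $\Delta w$, $\Delta B$ and
$Z'$ vanish, and by (\ref{XZ}) so does $X$. The definition of $X$ and the equation
$E'=iB'$ give
\begin{align}
[V_0,\Delta V_j]&=X_j+\kappa_{jk}\Delta V_k,\nonumber\\
V_0w'_m&=iB'_m+V'_mw_0+\kappa_{mk}w'_k-w_0\times w'_m+A'(X_m).
\end{align}
Subtracting from the second line its unprimed version, in which $X=0$, we obtain
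\begin{equation}
V_0\Delta V\approx0,\qquad V_0\Delta w\approx0.\label{u1}
\end{equation}

By the Jacobi identity,
\begin{equation}
[V_0,Z'_j]=\ep_{jkl}[V'_k,X_l+\kappa_{lm}V'_m]-[V_0,\lambda_{jk}V'_k].
\end{equation}
Express the brackets $[V'_k,V'_m]$ and $[V_0,V'_k]$ through $Z'$ and $X$. What remains
besides $\ep_{jkl}[V'_k,X_l]$ and terms linear in $X$ and $Z'$ is a polynomial in the
components of $V'$. It vanishes at $V'=V$, by the same identity for the real
solution. So $V_0Z'_j\approx\ep_{jkl}V_kX_l$. Differentiating (\ref{XZ}) along $V_0$
and using (\ref{u1}), we get
\begin{equation}
V_0X_j+i\ep_{jkl}V_kX_l\approx0.\label{u2}
\end{equation}

Lastly, evaluate the Bianchi identity for $F'$ on $V_0,V'_k,V'_l$ and use $E'=iB'$.
It expresses $V_0B'_p-i\ep_{pkl}V'_kB'_l$ as a sum of three kinds of terms: products
$w_0\times B'$ and $w'\times B'$, products of $\kappa$ or $\lambda$ with $B'$, and the
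terms $F'(X_k,V'_l)$ and $F'(Z'_p,V_0)$. Subtracting the unprimed version gives
\begin{equation}
V_0\Delta B_p-i\ep_{pkl}V_k\Delta B_l\approx0.\label{u3}
\end{equation}

Equations (\ref{u1}), (\ref{u2}) and (\ref{u3}) form a system (\ref{lin}) with
$c_0=1$. Its principal part contains only the real triad. To use it across several
charts, replace $\Delta w$ by the tensor $\Delta w-A(\Delta V)=(A'-A)(V')$, which
changes only $L$. Local uniqueness gives $U=0$. Then $V'=V$ and $w'=w$, so $A'$ and
$A$ solve the same linear equation (\ref{linA}) with the same initial values. Here
again $c_0=1$, and $A'=A$. This proves (ii).

\medskip
The torsion equation (\ref{lam}) cannot be replaced by the
\underline{polynomial reality conditions} \cite{ART}. These ask only that the gauge
invariant $Q^{\mu\nu}:=\pi^\mu_j\pi^\nu_j$ and its time derivative be real at $t=0$.

Suppose that $\pi$ is real initially, but that at some point a bracket $[V_k,V_l]$ is
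not in the span of the $V_j$. Choose a real function $g$ on $\Sigma$ whose
differential at this point annihilates the $V_j$ and not that bracket. For any
solution, (\ref{evV}) gives $V_0V_jg=-\frac i2\ep_{jkl}[V_k,V_l]g$ there. Along the
flow line through the point,
\begin{equation}
N^2Q(dg,dg)=-t^2\sum\nolimits_j\bigl(\hf\ep_{jkl}[V_k,V_l]g\bigr)^2_{t=0}+O(t^3).
\end{equation}
So $Q$ at once ceases to be positive semidefinite, and no gauge makes the triad real.
For constant rank two this obstruction was found by Lewandowski and Wi\'sniewski
\cite{LW1}.

The polynomial conditions allow such data, and the consequence is an instability of
Hadamard's type. For $N=1$, $n=0$ and $A=0$ the field equations reduce to those of
Ashtekar, Jacobson and Smolin \cite{AJS},
\begin{equation}
\dv V_j=0,\qquad \partial_tV_j=-\tfrac i2\ep_{jkl}[V_k,V_l].\label{nahm}
\end{equation}
On the torus $(\Rr/2\pi\mathbb{Z})^3$ take a positive integer $\sigma$ and
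\begin{gather}
V_1=\partial_x+u_1\cos\sigma z\;\partial_y,\qquad
V_2=b_2\partial_z+u_2\sin\sigma z\;\partial_y,\nonumber\\
V_3=i\,(b_3\partial_z+u_3\sin\sigma z\;\partial_y),
\end{gather}
with real functions $b_2,b_3,u_j$ of $t$ and $x$. Then $Q$ is real at all times, and
(\ref{nahm}) becomes
\begin{gather}
\partial_tb_2=-\partial_xb_3,\qquad\partial_tb_3=-\partial_xb_2,\qquad
\partial_tu_1=\sigma(b_2u_3-b_3u_2),\nonumber\\
\partial_tu_2=-\partial_xu_3-\sigma b_3u_1,\qquad
\partial_tu_3=-\partial_xu_2-\sigma b_2u_1.
\end{gather}
The equations for $b$, and then those for $u$, are linear and symmetric hyperbolic in
$t,x$ with propagation speed one. They have global smooth solutions. Let $\chi(x)$ be
a cut-off function equal to 1 for $|x|\le1$ and supported in $|x|<2$. Start from
\begin{equation}
b_2=x\chi,\qquad u_1=u_2=\chi\,e^{-\sigma x^2/2-\sqrt\sigma},\qquad b_3=u_3=0.
\end{equation}
The initial triad is real. In the region $|x|+|t|\le1$ the solution is, by
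substitution,
\begin{equation}
b_2=x,\qquad b_3=-t,\qquad u_1=u_2=e^{\sigma(t^2-x^2)/2-\sqrt\sigma},\qquad u_3=0.
\end{equation}
As $\sigma\to\infty$ the data converge in $C^\infty$ to those of the solution with
$u=0$, for which $Q^{yy}=0$. Yet at $x=0$ and any $0<|t|<1$,
\begin{equation}
Q^{yy}=e^{\sigma t^2-2\sqrt\sigma}\longrightarrow\infty.
\end{equation}
Under the polynomial reality conditions, uniqueness up to gauge and continuous
dependence therefore cannot both hold.

Nor can the self-dual action be replaced by the Einstein-Hilbert action, although
the two have the same real solutions with invertible triad. For $\pi=0$ every real
connection $A$, with arbitrary dependence on time, makes $\im S$ stationary. The added
term is needed for the data to determine the solution.

\medskip
There are many real data of \underline{varying rank}. On the torus, with $N=1$, take
any real functions $H(x,y)$ and $g(H)$ and any complex functions $\Phi,\Psi$. Put
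$\alpha=0$ and
\begin{gather}
V_1=H_{,y}\partial_x-H_{,x}\partial_y,\qquad V_2=g(H)\partial_z,\qquad V_3=0,
\nonumber\\
A^1=(V_2\Phi)\,dH,\qquad A^2=-(V_1\Phi)\,dH,\qquad A^3=\Psi\,dH.
\end{gather}
The $V_j$ commute, are divergence free and are annihilated by $A$, and
$F^j(V_j,\cdot\,)=([V_1,V_2]\Phi)\,dH=0$. The second equation (\ref{con}) holds because
$dH$ annihilates the $V_j$. So these data are real, and the ranks 0, 1 and 2 can occur
together.

Rank three can be joined to rank zero by a non-invertible change of coordinates, a
device used in \cite{Var,BJ}. Take any ordinary vacuum data, and coordinates
$\tilde x$ centred at some point. Pull back $A$ and the 2-forms dual to the $\pi_j$ by
$\tilde x=\psi(r)x/r$, where $r=|x|$. Let $\psi=0$ for $r\le1$, let
$\psi=e^{-1/(r-1)}$ just beyond, and continue with $\psi'>0$ until $\psi=r$. The
equations for real data hold for $r>1$ by covariance. With $N=1$ near the ball and
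the Jacobian $J=\psi^2\psi'/r^2$, the only term in $\alpha^j=-V_j\log\Omega$ that
could be singular is
\begin{equation}
V_j\log J=\pi_j^\mu(\tilde x)\,\frac{x^\mu}r\,\frac{J'}{\psi'},\qquad
\frac{J'}{\psi'}=\frac{2\psi\psi'}{r^2}+\frac{\psi^2\psi''}{r^2\psi'}
-\frac{2\psi^2}{r^3}.
\end{equation}
It extends smoothly by zero to $r\le1$, where $\pi=0$. So the data are real. As
$\pi=0$ and $\alpha=0$ solve all conditions, a connected sum with any closed
3-manifold may be made inside $r<1$, with any bundle and connection on the new
summand. This includes bundles that admit no spinors.

Our two results do not exhaust the polynomial theory. We have not treated complex
triads that no smooth gauge transformation makes real, nor real triads whose brackets
lie in their span at every point but which admit no smooth $\alpha$. The moving phase
boundaries of \cite{BJ} arise from data of the latter kind. By (iii) they cannot occur
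in a real solution.

\medskip
To sum up, the Einstein-Cartan split supplies, along with Ashtekar's variables, the
reality condition under which they define a deterministic theory at degenerate
triads. It is the torsion equation (\ref{lam}). It is necessary and sufficient for a
solution of the constraints with real triad to have a real development. This
development is unique up to gauge among all complex solutions, depends continuously on
the data, and lasts for a time that requires no lower bound on $|\det\pi|$.

\end{document}
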